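\documentclass[11pt,letterpaper]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}
\newcommand{\vol}{{\rm vol}}
\newcommand{\opt}{{\rm opt}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}

\title{Maximum Volume Anchored Box Packings:\\ A Constant Fraction in Every Dimension, and Hardness in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S$ be a finite subset of the $d$-dimensional unit cube that contains the origin. An \emph{anchored box packing} consists of disjoint empty axis-aligned boxes whose lowest corners belong to $S$. Let $c_d$ be the largest volume that such a packing is guaranteed to cover. Freedman asked in 1969 whether $c_2=\frac12$, and Dumitrescu and T\'oth proved that $c_2>0$.

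We prove that $c_d>0$ in every dimension. More precisely, $d^{-(1+o(1))d}\leq c_d\leq 2e^{-d/e}$, and for fixed $d$ a packing that meets the lower bound can be found in polynomial time. The direct analogue $c_d=\frac1d$ of Freedman's conjecture is false for every $d\geq 3$. We also prove that the maximum area lower-left anchored rectangle packing problem is NP-complete, which settles its complexity.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $S$ be a set of $n$ points in the unit cube $U=[0,1)^d$, $d\geq 2$. For vectors, $p\leq z$ and $p<z$ mean that the inequality holds in every coordinate, and $\one=(1,\ldots,1)$. For $p<z$, the box $[p,z)=\prod_{i=1}^d[p_i,z_i)$ is \emph{anchored} at $p$. It is \emph{empty} if its interior avoids $S$. An \emph{anchored box packing for $S$} is a set of pairwise disjoint empty boxes in $U$, each anchored at a point of $S$. Disjointness implies that a point anchors at most one box. Taking closures and giving degenerate boxes to the unused points recovers the customary definition. For $d=2$, these are the \emph{lower-left anchored rectangle packings}.

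Denote by $\opt(S)$ the maximum total volume of such a packing, and let
\[
c_d=\inf\{\opt(S):\ S\subset U \text{ is finite and } \zero\in S\}.
\]
In analogy with Akitaya et al.~\cite{AJST18}, the \emph{reach} $R(S)$ is the union of all empty boxes in $U$ anchored at points of $S$.

\subparagraph{Summary of Results.}
Our main result is that a constant fraction of the cube can be covered in every dimension, however many points are given: there is an absolute constant $C$ such that
\[
c_d\geq (Cd\log^2 d)^{-d}\qquad\text{for all } d\geq 2
\]
(Section~\ref{sec:lower}). For fixed $d$, the proof gives a polynomial-time algorithm, and it also yields a constant fraction of the reach when $\zero\notin S$. In the other direction, $c_d\leq 2e^{-d/e}$, and $c_d<\frac1d$ for every $d\geq 3$ (Section~\ref{sec:upper}). Thus $\log(1/c_d)$ is determined up to a factor $O(\log d)$, and points on the diagonal, which are conjectured to be the worst case in the plane, are not the worst case in any higher dimension. We then prove that computing $\opt(S)$ is NP-hard already for $d=2$ (Section~\ref{sec:hardness}). The conjecture $c_2=\frac12$ itself is not resolved here; it is listed with other open problems in Section~\ref{sec:open}.

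\subparagraph{Motivation and Related Previous Work.}
The planar problem is due to Freedman~\cite{Tu69}. Equally spaced points on the diagonal show that $c_2\leq\frac12$, and the same example gives $c_d\leq\frac1d$. For over forty years it was unknown whether $c_2$ is positive. Dumitrescu and T\'oth~\cite{DT15} proved $c_2\geq 0.091$. The constant was raised to $0.1039$ by Hoeksma and Maat~\cite{HM21}, and to $0.39$ by Damerius et al.~\cite{DKKS21}. All three proofs partition the square into staircase polygons, and charge the area of a staircase to a region along its boundary. They depend on the linear order of the steps of a planar staircase.

The extension to $\mathbb{R}^d$ is proposed in~\cite{B13}.\footnote{That preprint also claims a proof of the planar conjecture. The subsequent literature~\cite{A19,DKKS21,HM21} treats the conjecture as open.} We know of no earlier positive lower bound on $c_d$ for any $d\geq3$. Our proof uses no tiling. It assigns a candidate box to most locations in $U$, and shows that long chains of conflicts among candidates of different scales are rare. This step uses a standard device of harmonic analysis, in which a local packing estimate is iterated to get an exponential tail, as in the John--Nirenberg inequality~\cite{JN61}. For $d=2$, our constant is much weaker than the known ones.

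Hardness is known for two variants of the planar problem. Akitaya et al.~\cite{AJST18} proved it for squares anchored at any corner, a model studied by Balas et al.~\cite{BDT17}. Antoniadis et al.~\cite{A19} proved it for rectangles anchored at their centers. The complexity of the original lower-left problem is stated as open in~\cite{A19,DKKS21,HM21}.

\section{A Lower Bound on the Covered Volume}
\label{sec:lower}

In this section, we prove the lower bound on $c_d$ (Theorem~\ref{thm:lower}). We assume $\zero\in S$, and put
\[
M=\lceil\log_2 d\rceil+5,\qquad \beta=2^{-M}\leq \frac1{32d}.
\]
A \emph{dyadic interval} has the form $[h2^{-v},(h+1)2^{-v})$ with integers $h$ and $v$; we call $h$ its \emph{index}.

\subparagraph{Outline.}
Section~\ref{ssec:candidates} defines an empty anchored box $B(z)$ for at least half of the points $z$ of a fine grid. These boxes may overlap heavily. Section~\ref{ssec:depth} assigns a depth to each member of a family of objects, so that nearby objects of different scales have different depths, and shows that deep objects occupy little volume. Section~\ref{ssec:selection} applies this to one block of coordinates at a time, and keeps a single depth in each step. The remaining boxes contain a large packing.

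\subsection{Candidate Boxes}
\label{ssec:candidates}

For $0\leq a<b<1$, put $\Delta_v=\lfloor 2^vb\rfloor-\lfloor 2^va\rfloor$. The \emph{level} $\ell=\ell(a,b)$ is the least integer $v\geq0$ with $\Delta_v\geq2$. Since $\Delta_0=0$ and $\Delta_{v+1}\leq 2\Delta_v+1$, we have
\begin{equation}\label{eq:level}
\Delta_\ell\in\{2,3\}\qquad\text{and}\qquad 2^{-\ell}<b-a<4\cdot 2^{-\ell}.
\end{equation}
If $b'$ lies in the same dyadic interval of length $2^{-\ell}$ as $b$, then $a<b'$ and $\ell(a,b')=\ell$.

Let $\lambda=\lceil\log_2(4dn)\rceil$. For a subset $Y$ of the grid $U\cap 2^{-\lambda}\mathbb{Z}^d$, write $\mu(Y)=2^{-\lambda d}|Y|$. Let $Z$ consist of the grid points $z$ such that $z_i-s_i\notin[0,2^{1-\lambda})$ for all $s\in S$ and all $i$. Each pair $(s,i)$ excludes at most two values of $z_i$, so $\mu(Z)\geq\frac12$. Every $z\in Z$ satisfies $\zero<z$. Moreover, by~\eqref{eq:level}, $\ell(s_i,z_i)\leq\lambda$ whenever $s\in S$ and $s<z$.

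For $z\in Z$, let $p(z)$ be a point $s\in S$ with $s<z$ that minimizes
\[
{\rm cost}(s,z)=\sum_{i=1}^d (d+1)^{-\ell(s_i,z_i)}.
\]
Among the minimizers, choose one with maximum sum of coordinates. Let $v_i(z)=\ell(p_i(z),z_i)$, and let $I_i(z)$ be the dyadic interval of length $2^{-v_i(z)}$ that contains $z_i$. The \emph{candidate box} of $z$ is $B(z)=[p(z),z)$.

\begin{lemma}\label{lem:candidate}
Let $z,z'\in Z$ and $1\leq a\leq d$.
\begin{itemize}
\item[{\rm (i)}] The box $B(z)$ is empty, and $\vol(B(z))\geq\prod_{i=1}^d|I_i(z)|$.
\item[{\rm (ii)}] If $I_i(z)=I_i(z')$ for all $i<a$, then $p_i(z')\notin[z_i-2^{-v_a(z)},z_i)$ for some $i\geq a$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Any point of $S\cap B(z)$ other than $p(z)$ would have at most the same cost and a larger sum of coordinates. The volume bound follows from~\eqref{eq:level}.

(ii) Suppose otherwise, and let $s=p(z')$. For $i<a$, we have $s_i<z_i$ and $\ell(s_i,z_i)=v_i(z)$, since $I_i(z)=I_i(z')$. For $i\geq a$, we have $s_i<z_i$ and $\ell(s_i,z_i)>v_a(z)$ by~\eqref{eq:level}. Thus $s<z$, and the coordinates $i\geq a$ contribute at most $d(d+1)^{-v_a(z)-1}<(d+1)^{-v_a(z)}$ to ${\rm cost}(s,z)$. So $s$ has smaller cost than $p(z)$, a contradiction.
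\end{proof}

\subsection{Long Chains of Conflicts Are Rare}
\label{ssec:depth}

Let $1\leq k\leq m\leq d$, and consider the following norm on $\mathbb{R}^m$:
\[
\|x\|=\max\left\{|x_1|,\ldots,|x_k|,\ \beta^{-1}|x_{k+1}|,\ldots,\beta^{-1}|x_m|\right\}.
\]
A \emph{$t$-cube} is a half-open cell of the grid $\beta^t\mathbb{Z}^m$. These grids are nested.

Suppose that we are given a finite set of \emph{items}. Each item $f$ has a \emph{position} $x(f)\in\mathbb{R}^m$, an \emph{anchor} $y(f)\in\mathbb{R}^m$, and an integer \emph{scale} $t(f)\geq0$, such that
\begin{itemize}
\item[(A)] $y(f)<x(f)$ and $\|x(f)-y(f)\|<4\beta^{t(f)}$;
\item[(B)] the cube $[x(f)-\beta^{t(f)}\one,\,x(f))$ does not contain the anchor of any item.
\end{itemize}
Draw an arc from $f$ to $f'$ if $t(f)<t(f')$ and $\|x(f)-x(f')\|<4\beta^{t(f)}$. The \emph{depth} of $f$ is the maximum number of arcs in a directed path ending at $f$. Let $E_\delta$ be the union, over all items $f$ of depth $\delta$, of the $t(f)$-cube containing $x(f)$.

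\begin{lemma}\label{lem:depth}
Let $K=64^k$. For every $0$-cube $Q$ and every integer $\delta\geq0$,
\[
\vol(E_\delta\cap Q)\leq 2e^{-\delta/(3K)}.
\]
\end{lemma}
\begin{proof}
For $t\geq 0$, let $T_t$ be the union of all $(t+1)$-cubes that are contained in $\{w:\|w-x(f)\|\leq 6\beta^t\}$ for some item $f$ of scale $t$. If a path leads from an item $f$ of scale $t$ to an item $f'\neq f$, then $\|x(f)-x(f')\|<4\beta^t/(1-\beta)\leq5\beta^t$. A $(t+1)$-cube has diameter at most $\beta^t$ in our norm, so the $(t+1)$-cube containing $x(f')$ lies in $T_t$. The scales along a path are distinct. Hence every point of $E_\delta$ lies in at least $\delta$ of the sets $T_t$.

We claim that for every $s\geq0$ and every $s$-cube $Q'$,
\begin{equation}\label{eq:carleson}
\sum_{t\geq s}\vol(T_t\cap Q')\leq K\,\vol(Q').
\end{equation}
Let $H_t$ be the set of points whose ordinary $L_\infty$-distance from the set of all anchors lies in $(4\beta^{t+1},4\beta^t]$. The sets $H_t$ are pairwise disjoint, and we charge $T_t$ to $H_t$.

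Fix $t>s$ and put $\rho=\beta^t$. Let $\tau$ be a random vector whose first $k$ coordinates are independent and uniform in $[-7\rho,7\rho]$, and whose other coordinates equal $-11\beta\rho$. Consider $w\in T_t$, and an item $f$ of scale $t$ with $\|w-x(f)\|\leq6\rho$. With probability $28^{-k}$, the point $w'=w+\tau$ satisfies
\[
x_i(f)-w'_i\in[\rho/4,\,3\rho/4]\quad (i\leq k),\qquad
x_i(f)-w'_i\in[5\beta\rho,\,17\beta\rho]\quad (i>k).
\]
In this event, $w'$ lies in the cube of property (B), at $L_\infty$-distance at least $5\beta\rho$ from its boundary. Further, both $w'$ and $y(f)$ lie in $[x(f)-4\rho\one,\,x(f))$. Therefore $w'\in H_t$.

Expand $Q'$ by $7\beta^{s+1}$ on every side, and denote the resulting cube by $Q^+$. Then $Q'+\tau\subseteq Q^+$, and $\vol(Q^+)=(1+14\beta)^m\vol(Q')\leq2\,\vol(Q')$. Translations preserve volume, so averaging over $\tau$ gives
\[
28^{-k}\,\vol(T_t\cap Q')\leq \vol(H_t\cap Q^+).
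\]
Summing over $t>s$, and adding at most $\vol(Q')$ for $t=s$, we see that the sum in~\eqref{eq:carleson} is at most $(1+2\cdot28^k)\vol(Q')$. This proves the claim.

If $t_1<\cdots<t_h$, then $Q\cap T_{t_1}\cap\cdots\cap T_{t_h}$ is a union of $(t_h+1)$-cubes. So~\eqref{eq:carleson} and induction on $h$ yield
\[
\sum_{t_1<\cdots<t_h}\vol(Q\cap T_{t_1}\cap\cdots\cap T_{t_h})\leq K^h.
\]
Let $\nu(w)$ be the number of sets $T_t$ that contain $w$. The left side equals $\int_Q\binom{\nu(w)}{h}\,dw$, hence
\[
\int_Q\left(1+\frac1{2K}\right)^{\nu(w)}dw\leq\sum_{h\geq0}2^{-h}=2.
\]
The lemma follows, since $\nu\geq\delta$ on $E_\delta$ and $\ln(1+\frac1{2K})\geq\frac1{3K}$.
\end{proof}

\subsection{Selecting Disjoint Boxes}
\label{ssec:selection}

The \emph{type} of a point $z\in Z$ records the following data:
\begin{itemize}
\item the permutation that sorts $v_1(z),\ldots,v_d(z)$, with ties broken by the coordinate number;
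\item which of the $d-1$ consecutive differences in the sorted list are at least $M$;
\item for every $i$, the level $v_i(z)$ modulo $M$, and the index of $I_i(z)$ modulo $4$.
\end{itemize}
There are at most $d!\,(8M)^d$ types. Let $Z_0$ be the set of points of a most frequent type, so that
\begin{equation}\label{eq:Z0}
\mu(Z_0)\geq(16dM)^{-d}.
\end{equation}
Renumber the coordinates so that $v_1(z)\leq\cdots\leq v_d(z)$ on $Z_0$. The differences of size at least $M$ split $\{1,\ldots,d\}$ into consecutive \emph{blocks} $J_1,\ldots,J_r$. Within a block, the consecutive differences are less than $M$ and are fixed modulo $M$. Hence they are the same for all $z\in Z_0$.

For $z\in Z_0$, we define \emph{cells} $C_0(z),\ldots,C_r(z)$. Let $C_0(z)=U$. If $b$ is the last element of $J_j$, then $C_j(z)$ is the box whose sides are $I_i(z)$ for $i\leq b$, and the dyadic intervals of length $2^{-v_b(z)-M}$ containing $z_i$ for $i>b$. Because of the gaps between blocks,
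\[
U=C_0(z)\supseteq C_1(z)\supseteq\cdots\supseteq C_r(z)=\prod_{i=1}^dI_i(z).
\]
For $Y\subseteq Z_0$, let $V_j(Y)$ be the volume of $\bigcup_{z\in Y}C_j(z)$. We say that $Y$ is \emph{$j$-consistent} if the following holds for all $z,z'\in Y$:
\begin{quote}
If $B(z)$ meets $B(z')$, or $C_j(z)$ meets $C_j(z')$, then $I_i(z)=I_i(z')$ for all $i\in J_1\cup\cdots\cup J_j$.
\end{quote}
In a $j$-consistent set, any two cells $C_j(z)$ and $C_j(z')$ are equal or disjoint. The set $Z_0$ is trivially $0$-consistent.

\begin{lemma}\label{lem:step}
Let $1\leq j\leq r$. Every nonempty $(j-1)$-consistent set $Y$ has a nonempty $j$-consistent subset $Y'$ such that
\[
\frac{\mu(Y')}{V_j(Y')^{1/M}}\geq(768M)^{-|J_j|}\,\frac{\mu(Y)}{V_{j-1}(Y)^{1/M}}.
\]
\end{lemma}
\begin{proof}
Write $J_j=\{a,\ldots,b\}$, $k=b-a+1$, $m=d-a+1$, and $K=64^k$. Partition $Y$ into \emph{groups} according to the sequence $(I_1(z),\ldots,I_{a-1}(z))$.

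\subparagraph{Depths.}
Fix a group, and let $z^*$ be a member with minimum $v_a$. For every member $z$, there is an integer $t(z)\geq0$ such that $v_i(z)=v_i(z^*)+Mt(z)$ for all $i\in J_j$. Let $\varphi:\mathbb{R}^d\to\mathbb{R}^m$ delete the coordinates $i<a$, and multiply each coordinate $i\geq a$ by $2^{v_{\min(i,b)}(z^*)}$. Regard $z$ as an item with position $\varphi(z)$, anchor $\varphi(p(z))$, and scale $t(z)$.

Property (A) follows from~\eqref{eq:level}, since $v_i(z)\geq v_b(z)+M$ for $i>b$. In the original coordinates, the cube in (B) has sides $2^{-v_{\min(i,b)}(z)}\leq2^{-v_a(z)}$, so (B) follows from Lemma~\ref{lem:candidate}(ii). Every point of $Y$ now has a depth within its group. Let $Y_\delta$ be the set of points of depth $\delta$, over all groups.

\subparagraph{Each $Y_\delta$ is $j$-consistent.}
Suppose that $z,z'\in Y_\delta$, and that their candidate boxes or their cells $C_j$ intersect. Since $Y$ is $(j-1)$-consistent and the cells are nested, $z$ and $z'$ belong to the same group. Assume $t(z)\leq t(z')$. If the boxes intersect, then $|z_i-z_i'|<\max\{z_i-p_i(z),\,z'_i-p_i(z')\}$ for all $i$. If the cells intersect, then $z'\in C_j(z')\subseteq C_j(z)$, as their sides are dyadic. In both cases, $\|\varphi(z)-\varphi(z')\|<4\beta^{t(z)}$. There is no arc between items of equal depth, so $t(z)=t(z')$.

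Thus $|I_i(z)|=|I_i(z')|$ for all $i\in J_j$. If the cells intersect, these intervals coincide. Suppose that the boxes intersect. By~\eqref{eq:level}, the $i$th side of $B(z)$ is covered by $I_i(z)$ and the three preceding intervals of the same length, and likewise for $z'$. So the indices of $I_i(z)$ and $I_i(z')$ differ by at most 3. They are congruent modulo 4, hence equal.

\subparagraph{The choice of $\delta$.}
The distinct cells $C_{j-1}(z)$, $z\in Y$, are pairwise disjoint, and each belongs to a single group. Let $C$ be one of them. For $i\geq a$, its $i$th side is dyadic and has length at least $2^{-v_a(z^*)}$, so $\varphi(C)$ is a union of $0$-cubes. If $z\in Y_\delta\cap C$, then $C_j(z)$ has the same first $a-1$ sides as $C$, and $\varphi(C_j(z))$ lies in the $t(z)$-cube containing $\varphi(z)$. Applying Lemma~\ref{lem:depth} and summing over all $C$, we obtain
\[
V_j(Y_\delta)\leq2e^{-\delta/(3K)}\,V_{j-1}(Y).
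\]
Put $\xi=1/(3KM)$. The numbers $(1-e^{-\xi})e^{-\xi\delta}$, $\delta\geq0$, sum to 1, so some $\delta$ satisfies $\mu(Y_\delta)\geq(1-e^{-\xi})e^{-\xi\delta}\mu(Y)$. For this $\delta$, the factors $e^{-\xi\delta}$ cancel:
\[
\frac{\mu(Y_\delta)}{V_j(Y_\delta)^{1/M}}\geq\frac{1-e^{-\xi}}{2^{1/M}}\cdot\frac{\mu(Y)}{V_{j-1}(Y)^{1/M}}.
\]
The first factor is at least $\xi/4=1/(12KM)\geq(768M)^{-k}$. We take $Y'=Y_\delta$.
\end{proof}

\begin{theorem}\label{thm:lower}
Let $d\geq2$ and $M=\lceil\log_2d\rceil+5$. Every finite set $S\subset[0,1)^d$ that contains the origin has an anchored box packing of volume at least
\[
\gamma_d=(2^{19}dM^2)^{-d}.
\]
For fixed $d$, such a packing can be computed in polynomial time.
\end{theorem}
\begin{proof}
Starting from $Z_0$, apply Lemma~\ref{lem:step} for $j=1,\ldots,r$, and let $Y$ be the resulting $r$-consistent set. Put $X=2^{14}dM^2$. By~\eqref{eq:Z0} and $V_0(Z_0)=1$,
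\[
\mu(Y)\,V_r(Y)^{-1/M}\geq(768M)^{-d}(16dM)^{-d}\geq X^{-d}.
\]
All levels are at most $\lambda$, so $C_r(z)$ contains the cube $[z,z+2^{-\lambda}\one)$. Hence $V_r(Y)\geq\mu(Y)$, and so $V_r(Y)\geq X^{-dM/(M-1)}$. Since $M\geq6$, we have $X\leq2^{2M+9}\leq32^{M-1}$. Consequently, $V_r(Y)\geq(32X)^{-d}=\gamma_d$.

For each of the distinct cells $C_r(z)$, $z\in Y$, choose one point $z$ that defines it, and take the box $B(z)$. These boxes are pairwise disjoint by $r$-consistency. By Lemma~\ref{lem:candidate}(i), they are empty and their total volume is at least $V_r(Y)$.

For the running time, note that $|Z|\leq(8dn)^d$. Candidates and types are computed directly, and depths are lengths of longest paths in acyclic graphs. In each step, we keep the nonempty class $Y_\delta$ that maximizes the rational number $\mu(Y_\delta)^M/V_j(Y_\delta)$.
\end{proof}

If the origin is not in $S$, then the reach takes the place of the cube.

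\begin{corollary}\label{cor:reach}
Every finite set $S\subset U$ has an anchored box packing of volume at least $8^{-d}\gamma_d\,\vol(R(S))$. For fixed $d$, this gives a polynomial-time constant-factor approximation of $\opt(S)$.
\end{corollary}
\begin{proof}
For $s\in S$, define $a(s)\in\mathbb{Z}^d$ by $2^{-a_i-1}<1-s_i\leq2^{-a_i}$. Then $\vol(R(S))\leq\sum_a\prod_i2^{-a_i}$, where $a$ runs over the vectors that occur. For each such $a$, choose one point $s$ with $a(s)=a$, and let $U_a=\prod_i[s_i,\,1-2^{-a_i-2})$. This box has volume at least $4^{-d}\prod_i2^{-a_i}$. If $a\neq a'$ are congruent modulo 2, then $U_a$ and $U_{a'}$ are disjoint. Take the best of the $2^d$ residue classes, and apply Theorem~\ref{thm:lower} in each of its boxes, after mapping that box affinely onto $U$. The second statement follows from $\opt(S)\leq\vol(R(S))$.
\end{proof}

\section{Upper Bounds on the Covered Volume}
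\label{sec:upper}

In this section, we show that the guarantee must decay exponentially with the dimension, and that the diagonal is not extremal for $d\geq3$.

\begin{theorem}\label{thm:upper}
We have $c_d\leq2e^{-d/e}$ for all $d\geq2$, and $c_d<\frac1d$ for all $d\geq3$. In particular, $c_3\leq\frac{25}{84}<0.3$.
\end{theorem}

Both constructions fill a region with many points, and concede its entire volume. The first uses a hyperbolic region, whose planar version appears in the analysis of the greedy algorithm in~\cite{DKKS21,DT15}.

\begin{lemma}\label{lem:block}
Let $S_0\subset U$ be finite with $\zero\in S_0$. Let $D\subseteq U$ be a measurable set such that $x\in D$ and $x\leq y\in U$ imply $y\in D$. For $s\in S_0$, let $w(s)\geq 0$ be an upper bound on the volumes of the boxes $[s,z)$, $z\in U\setminus D$, whose interiors avoid $S_0$. Then $c_d\leq\vol(D)+\sum_{s\in S_0}w(s)$.
\end{lemma}
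\begin{proof}
Let $\eta>0$, and consider a packing for $S=S_0\cup(D\cap\eta\mathbb{Z}^d)$. The boxes anchored in $D$ are contained in $D$. Let $[s,z)$ be a box of the packing with $s\in S_0$. If one of its sides is at most $\eta$, then so is its volume. Otherwise, the grid point $g$ with $z-\eta\one\leq g<z$ lies in its interior. Then $g\notin D$, and $\vol([s,z))\leq\vol([s,g))+d\eta\leq w(s)+d\eta$. Now let $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $A=e^{-d/e}$, $S_0=\{\zero\}$, and $D=\{x\in U:\prod_ix_i\geq A\}$. We can take $w(\zero)=A$, and Markov's inequality gives
\[
\vol(D)\leq A^{1-e}\int_U\prod_{i=1}^dx_i^{e-1}\,dx=A^{1-e}e^{-d}=A.
\]
By Lemma~\ref{lem:block}, $c_d\leq2A$.

Next let $d\geq3$ and $0<\eps<\frac12$. Take $S_0=\{\frac jn\one:0\leq j<n\}$ and
\[
D=\{x\in U:\ x_i+x_{i'}\geq2-2\eps\text{ for some }i\neq i'\},
\]
so that $\vol(D)\leq d(d-1)\eps^2$. Consider $s=(1-h)\one\in S_0$ and a box $[s,z)$ as in the lemma. One of its sides is at most $\frac1n$. Any two other sides have sum less than $2(h-\eps)$, hence product at most $(h-\eps)^2$. The remaining $d-3$ sides are at most $h$. So we can take $w(s)=\frac1nh^{d-3}(h-\eps)^2$. Letting $n\to\infty$, we obtain
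\[
c_d\leq d(d-1)\eps^2+\int_0^1h^{d-3}(h-\eps)^2\,dh
=\frac1d-\frac{2\eps}{d-1}+\left(\frac1{d-2}+d(d-1)\right)\eps^2.
\]
This is less than $\frac1d$ for small $\eps$. For $d=3$ and $\eps=\frac1{14}$, it equals $\frac{25}{84}$.
\end{proof}

\section{NP-Hardness of Lower-Left Anchored Rectangle Packings}
\label{sec:hardness}

We now turn to the plane, and scale the square to $[0,W)^2$ for an integer $W$. In the decision problem, we are given a set $S\subset[0,W)^2$ of integer points that contains the origin, and an integer $\Lambda$. The question is whether some lower-left anchored rectangle packing leaves an area of at most $\Lambda$ uncovered. Recall that rectangles include their left and bottom sides, but not their right and top sides. We call a packing \emph{strict} if no rectangle contains a point of $S$ other than its anchor.

\begin{lemma}\label{lem:strict}
For every planar packing, there is a strict packing with the same union.
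\end{lemma}
\begin{proof}
Suppose that a rectangle contains a point $s\in S$ other than its anchor. Then $s$ lies on its left or bottom side, and by disjointness $s$ anchors no rectangle. Cut the rectangle along the line through $s$ orthogonal to that side. Both pieces are empty and anchored. Each cut increases the number of rectangles, so the process terminates.
\end{proof}

\begin{theorem}\label{thm:hardness}
The maximum area lower-left anchored rectangle packing problem is NP-complete, even if $W$ is bounded by a polynomial in $|S|$.
\end{theorem}
\begin{proof}
The right and top sides of all rectangles in a packing can be rounded up to the nearest coordinate of a point of $S$, or to $W$. This preserves disjointness and emptiness, so the problem is in NP.

We reduce from \textsc{Planar-Independent-Set}, which is NP-complete~\cite{GJS76}: given a planar graph $G=(V,E)$ and an integer $0\leq k\leq|V|$, decide whether $G$ has an independent set of size $k$. Put
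\[
m=|V|+2|E|,\qquad L=5m+5,\qquad \Lambda=(m-k)L+2m.
\]
The instance is a slightly perturbed grid of spacing $L$, with a few extra points called sources and sinks. A sink causes a loss of about $L$, unless a long thin rectangle from its source fills the gap. Two such rectangles cannot cross.

\subparagraph{Layout.}
Every planar graph has a \emph{visibility representation}, computable in polynomial time~\cite{RT86,TT86}. The vertices are pairwise disjoint vertical segments, and each edge is a horizontal segment that joins the segments of its endpoints and meets no other vertex segment. Lengthen all segments slightly, perturb them into general position, mark a point on each edge between its two vertices, and replace each coordinate by four times its rank. We obtain
\begin{itemize}
\item for each $a\in V$, a column $i_a$ and rows $j_a<j'_a$;
\item for each $e=ab\in E$, with $i_a<i_b$, a row $j_e$ and columns $i_e^-<i_a<i_e<i_b<i_e^+$.
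\end{itemize}
The columns are distinct positive multiples of 4, and so are the rows. The segment $[i_e^-,i_e^+]\times\{j_e\}$ crosses $\{i_c\}\times[j_c,j_c']$ exactly when $c\in\{a,b\}$. Let $N$ exceed the largest of these numbers by 4, and let $W=NL$.

A \emph{node} is a pair $(i,j)\in\{0,\ldots,N-1\}^2$. The point \emph{at node $(i,j)$ with offset $(x,y)$} is $(iL+x,\,jL+y)$. At every node we place a \emph{base point} $b_{i,j}$. Its offset is $(0,0)$, apart from two modifications for every edge $e$:
\begin{itemize}
\item the $y$-offset of $b_{i,j_e}$ is $-1$ for all $i<i_e$;
\item the $x$-offset of $b_{i_e,j}$ is $-2$ for all $j<j_e$.
\end{itemize}
We also define $m$ \emph{links}. A link is a segment between two nodes, and it contributes two points to $S$: a \emph{source} at its start node, and a \emph{sink} at its end node.
\begin{center}
\begin{tabular}{l|cc|cc}
link & start node & source offset & end node & sink offset\\ \hline
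link of vertex $a$ & $(i_a,j_a)$ & $(-1,0)$ & $(i_a,j'_a)$ & $(-1,-1)$\\
left link of edge $e$ & $(i_e^-,j_e+1)$ & $(0,-1)$ & $(i_e,j_e+1)$ & $(-2,-1)$\\
right link of edge $e$ & $(i_e,j_e)$ & $(-2,-2)$ & $(i_e^+,j_e)$ & $(-1,-1)$
\end{tabular}
\end{center}
For $e=ab$, the left link crosses the link of $a$, and the right link crosses the link of $b$. No other links intersect. The set $S$ consists of the base points, sources, and sinks. It contains the origin $b_{0,0}$.

\subparagraph{From an independent set to a packing.}
Let $I\subseteq V$ be an independent set of size $k$. Let $r_{i,j}$ be the rectangle anchored at $b_{i,j}$ whose right side is at the $x$-coordinate of $b_{i+1,j}$ and whose top side is at the $y$-coordinate of $b_{i,j+1}$; in the last column and row, use $W$ instead. These rectangles cover the square. The only overlaps are between $r_{i_e-1,j_e}$ and $r_{i_e,j_e-1}$, for $e\in E$, and have size $2\times1$. The only points of $S$ in their interiors are the sinks.

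To \emph{switch on} a link, we add the following rectangle at its source, and trim the rectangles along the link:
\begin{itemize}
\item link of $a$: add $[i_aL-1,\,i_aL)\times[j_aL,\,j_a'L-1)$, and reduce the width of $r_{i_a-1,j}$ by 1 for $j_a\leq j<j_a'$;
\item left link of $e$: add $[i_e^-L,\,i_eL-2)\times[(j_e+1)L-1,\,(j_e+1)L)$, and reduce the height of $r_{i,j_e}$ by 1 for $i_e^-\leq i<i_e$;
\item right link of $e$: add $[i_eL-2,\,i_e^+L-1)\times[j_eL-2,\,j_eL)$, and reduce the height of $r_{i,j_e-1}$ by 2 for $i_e\leq i<i_e^+$.
\end{itemize}
Each operation loses an area of at most 2, and afterwards the sink of the link is not interior to any rectangle.

For $a\in I$, switch on the link of $a$. For $a\notin I$, reduce the width of $r_{i_a-1,j_a'-1}$ by 1. This puts the sink on its boundary, at a loss of $L$. Now consider an edge $e=ab$.
\begin{itemize}
\item If $b\notin I$, switch on the right link, and reduce the width of $r_{i_e-1,j_e}$ by 2.
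\item Otherwise $a\notin I$. Switch on the left link, reduce the height of $r_{i_e,j_e-1}$ by 1, and reduce the width of $r_{i_e^+-1,j_e-1}$ by 1.
\end{itemize}
In both cases the overlap at node $(i_e,j_e)$ disappears, neither sink of $e$ is interior to a rectangle, and the loss is $2L+2$. No two links that are switched on intersect. As the rows and columns are spaced by at least 4, the changes for different vertices and edges affect different rectangles. We obtain a packing whose uncovered area is at most $2k+(|V|-k)L+|E|(2L+2)\leq\Lambda$.

\subparagraph{From a packing to an independent set.}
Consider a packing that leaves an area of at most $\Lambda$ uncovered. By Lemma~\ref{lem:strict}, we may assume that it is strict. The \emph{tile} $(i,j)$ is the square $(iL,jL)+[0,L)^2$. Relative to its lower-left corner, its \emph{core} is $[0,L-2)^2$, its \emph{top margin} is $[0,L-2)\times[L-2,L)$, and its \emph{right margin} is $[L-2,L)\times[0,L-2)$. Each margin splits lengthwise into an inner and an outer \emph{lane} of area $L-2$. All lanes are pairwise disjoint. A lane is \emph{lost} if no rectangle meets it.

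We first determine which rectangles can meet these regions. Every point $s\in S$ at a node $(i',j')\leq(i,j)$ satisfies $s\leq b_{i,j}\leq(iL,jL)$. If the rectangle of $s$ meets tile $(i,j)$, then it contains $b_{i,j}$, and strictness gives $s=b_{i,j}$. Denote the rectangle of $b_{i,j}$ by $R_{i,j}$. It follows that
\begin{itemize}
\item only $R_{i,j}$ can meet the core of tile $(i,j)$;
\item any other rectangle that meets the top margin has its anchor at a node $(i',j+1)$, $i'\leq i$, with negative $y$-offset;
\item any other rectangle that meets the right margin has its anchor at a node $(i+1,j')$, $j'\leq j$, with negative $x$-offset.
\end{itemize}
Since $(L-2)^2>\Lambda$, every $R_{i,j}$ exists and meets its core, so it contains $(iL,jL)$. As $b_{i_e,j_e}=(i_eL,j_eL)$, strictness implies that $R_{i,j_e}$ lies in $\{x<i_eL\}$ for $i<i_e$, and that $R_{i_e,j}$ lies in $\{y<j_eL\}$ for $j<j_e$. Hence the displaced base points of other tiles cannot reach any of the margins considered below.

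The \emph{last tile} of a link with end node $(i,j)$ is the tile $(i-1,j-1)$. The link is \emph{active} if its source has a rectangle that meets the last tile. Two crossing links cannot both be active: the crossing is at least three nodes away from their ends, so the two rectangles would intersect.

Consider the last tile of a vertex link or of a right link. The rectangle of its base point avoids the sink, so it misses the outer top lane or the outer right lane. The only other rectangle that can meet a margin of this tile is that of the source. For a right link, it can meet only the top margin. Therefore:
\begin{itemize}
\item[(a)] If a vertex link is not active, then its last tile has a lost lane.
\item[(b)] The last tile of a right link has a lost lane, unless the rectangle of the source meets its outer top lane.
\end{itemize}

We claim that every edge $e$ accounts for two lost lanes, and for three if neither of its links is active. Let $X$ be the tile $(i_e-1,j_e)$, which is the last tile of the left link, and let $Y$ be the tile $(i_e,j_e-1)$. Put $R=R_{i_e-1,j_e}$. Let $Q$ be the rectangle of the source $q=(i_eL-2,\,j_eL-2)$ of the right link, with $Q=\emptyset$ if there is none.

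The base point of $Y$ lies vertically below $q$, so by strictness its rectangle misses the top margin of $Y$. Thus only $Q$ can meet the top margin of $Y$. Only $R$ and $Q$ can meet the right margin of $X$. Only $R$ and the rectangle of the left source can meet the top margin of $X$. Finally, $Q$ cannot meet both $X$ and $Y$, or else it would contain $b_{i_e,j_e}$. The following cases are exhaustive.

\emph{Case 1: $Q$ misses $Y$.} Both top lanes of $Y$ are lost. The right link is not active, and (b) gives a third lost lane.

\emph{Case 2: $Q$ meets $Y$, and $R$ misses the right margin of $X$.} Both right lanes of $X$ are lost. If the right link is not active, then (b) gives a third lost lane.

\emph{Case 3: $R$ meets the right margin of $X$.} The anchor of $R$ has $y$-offset $-1$, so $R$ contains $q+(0,1)$. Hence $Q$ lies in $\{y<j_eL-1\}$. The outer top lane of $Y$ is lost, and (b) gives a second lost lane. Further, $R$ avoids the left sink $(i_eL-2,\,(j_e+1)L-1)$, so it misses the outer top lane of $X$. If the left link is not active, this is a third lost lane.

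This proves the claim. Let $A\subseteq V$ be the set of vertices with active links, and let $g$ be the number of edges with both endpoints in $A$. Neither link of such an edge is active. The lanes counted for different vertices and edges lie in different tiles, so at least
\[
|V|-|A|+2|E|+g=m-(|A|-g)
\]
lanes are lost. Since $(m-k+1)(L-2)>\Lambda$, we have $|A|-g\geq k$. Deleting from $A$ one endpoint of each of the $g$ edges leaves an independent set of size at least $k$.
\end{proof}

\section{Open Problems}
\label{sec:open}

Anchored empty boxes cover a constant fraction of the cube in every dimension, but the constant is not known for any $d\geq2$. The foremost question remains Freedman's: is $c_2=\frac12$? By Theorem~\ref{thm:upper}, a proof that the diagonal is extremal must use a property specific to the plane. Is $c_d\geq C^{-d}$ for an absolute constant $C$? The main loss in Theorem~\ref{thm:lower} is the factor $d!$ paid for fixing the order of the side lengths. Finally, our reduction depends on the position of the anchor. It does not answer the question of Akitaya et al.~\cite{AJST18} on the complexity of packing rectangles that may be anchored at any corner.

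\end{document}
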